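\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\ft{\mathfrak{t}}

\begin{document}

\title{Almost complex and complex structures on torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an invariant stable complex structure on a closed manifold with a compact Lie group action comes from an invariant almost complex structure. We deduce that a locally standard torus manifold has an invariant almost complex structure if and only if it has a positive omniorientation and its orbit space is stably complex. We classify these structures up to homotopy. We then consider torus manifolds over a polytope with at least one hole. None is K\"ahler, and none of dimension four is complex or symplectic. In dimension six we construct a complex one for every number of holes.
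\end{abstract}

\maketitle

\section{Introduction}

Davis and Januszkiewicz \cite{DJ} asked which quasitoric manifolds carry an almost complex structure invariant under the torus. Kustarev \cite{Kus} showed that they are the ones with a positive omniorientation. Poddar and Sarkar \cite[Theorem 5.1]{PS} extended this, by gluing Kustarev's structures, to the torus manifolds $M(P,\lambda)$ over a simple polytope with holes. Without a group action, Thomas \cite{Tho} and Sutherland \cite{Sut} showed that a stable complex structure comes from an almost complex one exactly when its top Chern number is the Euler characteristic. In this article we prove a common generalization of these results.

Let any compact Lie group act on a closed manifold $M$ of even dimension. We show that an invariant stable complex structure comes from an invariant almost complex structure if and only if the condition of Thomas holds on each component of $M^H$, for each isotropy group $H$ with finite Weyl group (Theorem \ref{destab}). For a torus this involves only the fixed point set.

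For locally standard actions of tori of any rank, we turn this into a criterion on the orbit space $Q$, with no assumption on $Q$ or its faces (Theorem \ref{acs}). For a locally standard torus manifold of dimension $2n$ the criterion is that there is a positive omniorientation and that $Q$ is stably complex. Positivity alone suffices when $n\le4$, and fails to suffice for each $n\ge5$ (Corollary \ref{sharp}).

The homotopy classes of invariant structures with a given omniorientation correspond to the elements of $KO^{-2}(Q,\Gamma)$, where $\Gamma$ is the union of the faces of dimension at most one (Theorem \ref{class}). It was asked in \cite{PS} whether the invariant structure on $M(P,\lambda)$ is equivalent to the stable structure constructed there. We show that some invariant structure always is, and we determine when all of them are (Corollary \ref{holes}).

Poddar and Sarkar also asked whether any $M(P,\lambda)$ with a hole admits a symplectic or complex structure. The answer is yes: for every $s\ge1$ there is a six dimensional example with $s$ holes that is a complex manifold (Theorem \ref{complex}). No smaller dimension is possible, and no example is K\"ahler (Theorem \ref{none}). The construction borrows an idea from the recent complex structure on $S^6$ \cite{Alp,Eng}, but does not use that result. We do not decide whether there are symplectic examples of dimension at least six, or complex examples of dimension at least eight.

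\section{Definitions and notation}

Manifolds and actions are smooth, $M$ is closed and connected of dimension $2n$, and (co)homology has integer coefficients.

\subsection{Stable complex structure}
Let a compact Lie group $G$ act on $M$. An \emph{invariant stable complex structure} is an invariant complex structure $J$ on $TM\oplus\RR^{2r}$, where $G$ acts trivially on $\RR^{2r}$. Two of them are \emph{equivalent} if, after adding copies of $(\RR^2,i)$, they are homotopic through invariant structures. By polar decomposition and equivariant smoothing, we may work with continuous structures that are orthogonal for an invariant metric.

For a closed subgroup $H$, the structure $J$ preserves $T(M^H)\oplus\RR^{2r}$. So each component $F$ of $M^H$ has even dimension $2d$, is oriented, and has a top Chern number $c_{\rm top}[F]=\langle c_d(F),[F]\rangle$. When $F$ is a point, this number is its orientation sign. The Weyl group of $H$ is $WH=N_G(H)/H$.

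\subsection{Omniorientation}
An action of $T=\TT^k$ is \emph{locally standard} if each orbit has a neighborhood equivariantly diffeomorphic, up to an automorphism of $T$, to $\CC^c\times\TT^{k-c}\times\RR^l$. Then $Q=M/T$ is a manifold with corners, and the orbit map $\pi$ is locally $(w,t,y)\mapsto(|w_1|^2,\dots,|w_c|^2,y)$. The preimages $X_1,\dots,X_m$ of the facets are the characteristic submanifolds. Put $I(x)=\{i: x\in X_i\}$.

An \emph{omniorientation} consists of orientations of $M$ and of all the $X_i$. It makes the normal bundle $N_i$ of $X_i$ a complex line bundle. It also orients each component of $M^T$, since this is a component of a transverse intersection of some of the $X_i$. If $x$ has isotropy group $H$, then
\begin{equation}\label{iso}
T_xM=(T_xM)^H\oplus\bigoplus_{i\in I(x)}(N_i)_x,
\end{equation}
and the $(N_i)_x$ are pairwise nonisomorphic, nontrivial, irreducible real representations of $H$. Hence an invariant stable complex structure preserves each $N_i$, and induces an omniorientation.

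If $k=n$, $M$ is orientable and $M^T\neq\emptyset$, we call $M$ a \emph{locally standard torus manifold}. Its fixed points are isolated. An omniorientation is \emph{positive} if it gives every fixed point the sign $+1$.

\subsection{Polytope with holes}
Let $n\ge2$. Remove from a simple $n$-polytope $P_0$ the interiors of disjoint simple $n$-polytopes $P_1,\dots,P_s$ lying in its interior, and call the result $P$. A characteristic function $\lambda$ on $P$ is a choice of one on each $P_k$, and gives quasitoric manifolds $M_0,\dots,M_s$. The manifold $M(P,\lambda)$ is their \emph{fiber sum} \cite[Lemma 2.1]{PS}: one repeatedly removes a neighborhood $\TT^n\times D^n$ of a free orbit from two manifolds and identifies the boundaries equivariantly.

The orbit space is the interior connected sum of the $P_k$. It is stably parallelizable and homeomorphic to $P$. Since the characteristic vectors generate $\ZZ^n$, we have $\pi_1(M(P,\lambda))=\pi_1(P)$. This group is free of rank $s$ if $n=2$, and trivial if $n\ge3$.

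\subsection{Invariant sections}\label{sections}
By \cite{Ill}, a closed $G$-manifold is a finite $G$-CW complex with cells $G/H\times D^j$. If $x$ lies in the interior of $\{H\}\times D^j$, then $WH\times{\rm int}\,D^j\subset M^H$ gives
\begin{equation}\label{dim}
j+\dim WH\le\dim_xM^H .
\end{equation}
Invariant sections of a $G$-bundle $Z$ over this cell are the sections over $D^j$ of a bundle with fiber $Z_x^H$. Obstruction theory therefore applies cell by cell, and gives the following principle.

\smallskip
$(\ast)$ \emph{Let $Z\subset Z'$ be $G$-bundles, and fix an invariant section of $Z$ over a subcomplex $A$. Suppose that $Z_x^H\to (Z'_x)^H$ is $(j+1)$-connected for each cell outside $A$. Then the inclusion induces a bijection on homotopy classes, relative to $A$, of invariant extensions.}
\smallskip

We apply $(\ast)$ to bundles of complex structures with a prescribed omniorientation. The fiber is then understood to be the component selected by the omniorientation. By \eqref{iso} it has the form $\cZ_d=SO(2d)/U(d)$. This space is simply connected, and is a point for $d\le1$. The fibration $\cZ_d\to\cZ_{d+1}\to S^{2d}$ shows that $\cZ_d\to\cZ_{d+1}$ is $(2d-1)$-connected for $d\ge1$.

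\section{Calculations in dimension six}

This section is used only in section \ref{integ}. Its first lemma holds in all dimensions $2n\ge6$.

\begin{lemma}\label{neck}
Let $n\geq 3$, and let $M$ be the fiber sum of two simply connected locally standard torus manifolds along $\Sigma=\TT^n\times S^{n-1}$. The Mayer--Vietoris map $\delta\colon H^1(\Sigma)\to H^2(M)$ is injective, and $\delta(\gamma)\,y_1\cdots y_{n-1}=0$ for all $\gamma\in H^1(\Sigma)$ and $y_i\in H^2(M)$.
\end{lemma}

\begin{proof}
The removed orbits have codimension at least three. So both sides of $\Sigma$ are simply connected, and $\delta$ is injective. Up to sign, the product is the value of $\gamma\cdot(y_1\cdots y_{n-1})|_\Sigma$ on $[\Sigma]$. A free orbit is null-homotopic in $M$, because it can be slid to a fixed point. Hence each $y_i|_\Sigma$ is pulled back from $S^{n-1}$, and $(y_1y_2)|_\Sigma=0$.
\end{proof}

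\begin{defn}
A closed simply connected $6$-manifold is \emph{null of type $(a,b)$} if its homology is torsion free, $b_2=a$, $b_3=b$, $p_1=0$, and all triple products of classes of degree two vanish.
\end{defn}

The connected sum decomposition in the next lemma, up to homeomorphism, and the rational cohomology ring are due to Sarkar and Stanley \cite{SS}.

\begin{lemma}\label{sum}
Let $n=3$, and suppose that each $P_k$ has a vertex whose characteristic vectors are the standard basis of $\ZZ^3$. Then $M(P,\lambda)$ is diffeomorphic to $M_0\#\cdots\#M_s\#X$, for suitable orientations of the $M_k$, where $X$ is null of type $(4s,6s)$.
\end{lemma}

\begin{proof}
Any two free orbits are equivariantly isotopic. So we may perform each fiber sum inside invariant balls around fixed points with the standard weights. Its effect is then the connected sum of the two manifolds with the fiber sum $\Xi$ of two copies of $S^6\subset\CC^3\oplus\RR$.

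Take the orbits on the equators. Reflection in the equator is equivariant and reverses the normal orientation of the orbit. So, for either choice of orientations, $\Xi$ is the double of the exterior $U$ of the orbit. We show that $\Xi$ is null of type $(4,6)$.

The manifold $U$ is simply connected, and hence so is $\Xi$. By Alexander duality its nonzero reduced homology groups are $H_2(U)=\ZZ$ and $H_3(U)\cong H_4(U)\cong\ZZ^3$. The fold map $r\colon\Xi\to U$ gives
$$H^i(\Xi)\cong H^i(U)\oplus H^i(U,\partial U)\cong H^i(U)\oplus H_{6-i}(U).$$
Thus the homology is torsion free, with $b_2=4$ and $b_3=6$.

The injection $H^1(\partial U)\to H^2(U,\partial U)$ is a map between groups of rank three whose cokernel embeds in $H^2(U)=\ZZ$. It is therefore onto, and $H^2(\Xi)=r^*H^2(U)\oplus\delta H^1(\partial U)$. Triple products vanish by Lemma \ref{neck} and because $H^6(U)=0$. Finally $\Xi=\partial(U\times[0,1])$ is a hypersurface in $\RR^7$, so $p_1=0$.
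\end{proof}

\begin{lemma}\label{jupp}
Let $N$ be a closed simply connected $6$-manifold with torsion free homology and $w_2(N)\ne0$. If $X$ and $X'$ are null of the same type, then $N\#X$ and $N\#X'$ are diffeomorphic.
\end{lemma}

\begin{proof}
By Wall and Jupp \cite{Wa1,Jup}, a closed oriented simply connected smooth $6$-manifold with torsion free homology is determined by $b_3$ and the group $H^2$ with its triple product, $w_2$ and $p_1$. Identify both $H^2(X)$ and $H^2(X')$ with $\ZZ^a$. Choose a homomorphism $\psi\colon H^2(N)\to\ZZ^a$ whose reduction modulo two sends $w_2(N)$ to $w_2(X')-w_2(X)$. The map $(x,y)\mapsto(x,y+\psi(x))$ preserves all the invariants.
\end{proof}

\section{The stable tangent bundle}

Let $M$ be omnioriented, with a locally standard action of $T=\TT^k$. Pull $N_i$ back to an invariant tubular neighborhood of $X_i$, and extend it trivially using the tautological section. We obtain an equivariant Hermitian line bundle $L_i$ with an invariant section $z_i$, which vanishes transversally along $X_i$ and nowhere else. Put $L=\bigoplus L_i$ and $V=TQ\oplus\ft$, where $\ft$ is the Lie algebra of $T$.

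The next lemma extends the splitting known for quasitoric manifolds \cite{DJ,BR} and for $M(P,\lambda)$ \cite{PS}.

\begin{lemma}\label{split}
There is an equivariant isomorphism $TM\oplus\RR^{2m}\cong\pi^*V\oplus L$ which takes $N_i$ complex linearly to $L_i|_{X_i}$.
\end{lemma}

\begin{proof}
Choose invariant unitary connections $\nabla$ on the $L_i$. The Lie derivative of sections of $L_i$ along $\xi\in\ft$ has the form $\nabla_{\xi_M}+\sqrt{-1}\,\mu_i(\xi)$, with $\mu_i(\xi)$ a real function. It annihilates $z_i$. Write $|z_i|^2=\rho_i\circ\pi$, so that $\rho_i$ is a defining function of the $i$-th facet. Consider the equivariant bundle maps
$$0\to\ft\xrightarrow{\alpha}TM\oplus\RR^m\xrightarrow{\beta}\pi^*TQ\oplus L\xrightarrow{\gamma}\RR^m\to0$$
given by
\begin{align*}
\alpha(\xi)&=\big(\xi_M,(\mu_i(\xi))_i\big),\\
\beta(v,a)&=\big(d\pi(v),(\nabla_vz_i+\sqrt{-1}\,a_iz_i)_i\big),\\
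\gamma(w,u)&=\big(d\rho_i(w)-2\,{\rm Re}\langle u_i,z_i\rangle\big)_i .
\end{align*}
They form a complex. We check exactness at a point $x$, with $I=I(x)$.

On the isotropy algebra $\ft_x$, the $\mu_i$ with $i\in I$ are the normal weights up to sign. They give an isomorphism $\ft_x\to\RR^I$, so $\alpha$ is injective. The $d\rho_i$ with $i\in I$ are independent, and $z_i(x)\ne0$ for $i\notin I$, so $\gamma$ is onto.

Suppose $\beta(v,a)=0$. Then $\nabla_vz_i=0$ for $i\in I$, and $d\pi(v)=0$. In the local model this says that $v$ is tangent to the orbit. After subtracting an element of the image of $\alpha$, we have $v=0$ and $a_i=0$ for $i\in I$. The equations $a_iz_i(x)=0$ then give $a=0$.

Exactness at the remaining term follows because the alternating sum of the ranks is zero. Now split the sequence by invariant metrics. On $N_i$ the resulting isomorphism is $\nabla z_i$.
\end{proof}

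Orient $V$ so that this isomorphism preserves orientation. Invariant complex structures on $\pi^*V\oplus\RR^{2r}$ are the same as complex structures $J_Q$ on $V\oplus\RR^{2r}$ over $Q$.

\begin{lemma}\label{stable}
For large $r$, the map $J_Q\mapsto\pi^*J_Q\oplus J_L$ is a bijection between
\begin{enumerate}
\item homotopy classes of positively oriented complex structures on $V\oplus\RR^{2r}$, and
\item homotopy classes of invariant complex structures on $TM\oplus\RR^{2m+2r}$ that induce the omniorientation.
\end{enumerate}
The same holds relative to a union of faces of $Q$ and its preimage.
\end{lemma}

\begin{proof}
At a point $x$ with $|I(x)|=c$, the map of fibers is the stabilization $\cZ_{n+r}\to\cZ_{n+r+m-c}$. For large $r$ we may apply $(\ast)$.
\end{proof}

\section{Almost complex structure}

We first treat arbitrary compact groups. We then specialize to locally standard actions, and finally count the structures.

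\begin{theorem}\label{destab}
Let a compact Lie group $G$ act on $M$. An invariant stable complex structure $J$ is equivalent to an invariant almost complex structure if and only if
\begin{equation}\label{euler}
c_{\rm top}[F]=\chi(F)
\end{equation}
for every isotropy group $H$ with $WH$ finite and every component $F$ of $M^H$.
\end{theorem}

\begin{proof}
An invariant almost complex structure restricts to an almost complex structure on $F$. Both sides of \eqref{euler} depend only on the equivalence class, so the condition is necessary.

For the converse, let $J$ be defined on $E\oplus\RR^2$, where $E=TM\oplus\RR^{2r-2}$. Let $e_1,e_2$ be the standard basis of $\RR^2$. Then $u=Je_1$ is an invariant section of the unit sphere bundle of $E\oplus\RR e_2$.

Suppose there is a homotopy $u_t$ of invariant sections from $u$ to $e_2$. Subdivide $[0,1]$ so that no two values of $u_t(x)$ on one subinterval are antipodal. Composing the plane rotations that take one value to the other gives invariant isometries $R_t$ with $R_0={\rm id}$, $R_te_1=e_1$ and $R_tu=u_t$. Then $R_tJR_t^{-1}$ deforms $J$ to a structure of the form $J'\oplus i$. So it is enough to find $u_t$.

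Over a cell $G/H\times D^j$, the fixed part of the fiber is a sphere of dimension $\dim_xM^H+2r-2$. If $r\ge2$, this exceeds $j$ by \eqref{dim}, and there is no obstruction. We may therefore assume $r=1$.

We now argue as in the equivariant Hopf theorem \cite[II.4]{tD}. Order the orbit types so that larger isotropy groups come first. Assume that $u=e_2$ on the union $A$ of the orbits of all types preceding $(H)$. Put $W=WH$ and $B=M^H\cap A$. The space $M^H$ is obtained from $B$ by attaching free $W$-cells. We must deform $u|_{M^H}$ to $e_2$, relative to $B$, through $W$-invariant sections of the sphere bundle of $T(M^H)\oplus\RR e_2$. Such a deformation extends to $A\cup G\cdot M^H$ by equivariance, and then to $M$ by homotopy extension.

If $\dim W>0$, then $j<\dim_xM^H$ for all these cells by \eqref{dim}, and again there is no obstruction.

Let $W$ be finite. It suffices to treat one component $F\not\subset B$ from each $W$-orbit of components, equivariantly for its stabilizer $W_F$. If $F$ is a point, \eqref{euler} says that $u=e_2$ there. So let $\dim F=2d>0$.

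For any closed subgroup $K$, the set $(G/K)^H$ consists of finitely many $W$-orbits \cite[II.5.7]{Bre}, and so is finite. Hence only finitely many isotropy groups $K$ contain $H$. All components of each $M^K$ have even dimension. Thus $F\cap B$ is a finite union of submanifolds of codimension at least two, and $F-B$ is connected.

The group $W_F$ acts freely on $F-B$. It preserves the orientation, since it preserves $J$. The fiber is $S^{2d}$, so the only obstruction to the deformation is a class
$$o\in H^{2d}\big(F/W_F,(F\cap B)/W_F\big)=H_c^{2d}\big((F-B)/W_F\big)=\ZZ .$$
Its pullback to $H^{2d}(F)=\ZZ$ is $|W_F|\,o$. This pullback is the ordinary difference class of the sections $u$ and $e_2$.

The vertical tangent bundle of the sphere bundle has Euler number $2$ on each fiber. Its pullback by $e_2$ is $TF$. Its pullback by $u$ is isomorphic to the complex orthogonal complement of $e_1$ in $TF\oplus\RR^2$, which has Euler number $c_{\rm top}[F]$. Therefore
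$$c_{\rm top}[F]-\chi(F)=\pm2\,|W_F|\,o ,$$
and $o=0$. This completes the induction.
\end{proof}

\begin{remark}
If $G$ is a torus, $WH$ is finite only for $H=G$. So a torus action with isolated fixed points, locally standard or not, preserves an almost complex structure if and only if it preserves a stable complex structure with all signs $+1$.
\end{remark}

\subsection{Locally standard actions}
We call $Q$ \emph{stably complex} if some $TQ\oplus\RR^j$ has a complex structure. We identify each component of $M^T$ with its image in $Q$.

\begin{theorem}\label{acs}
Let $M$ be omnioriented, with a locally standard action of $\TT^k$. There is an invariant almost complex structure inducing the omniorientation if and only if $Q$ has a stable complex structure such that
$$\langle c_d(Q),[F]\rangle=\chi(F)$$
for each fixed component $F$, where $\dim F=2d$.

In particular, a locally standard torus manifold has an invariant almost complex structure if and only if it has a positive omniorientation and its orbit space is stably complex.
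\end{theorem}

\begin{proof}
A stable complex structure on $Q$ gives a complex structure $J_Q$ on some $V\oplus\RR^{2r}$. Adding $(\RR^2,-i)$ if necessary makes it positively oriented, and does not change its Chern classes. By Lemma \ref{stable}, the invariant stable complex structures inducing the omniorientation are, up to equivalence, exactly the structures $\pi^*J_Q\oplus J_L$.

Over a fixed component $F$, the fixed part of this bundle is the sum of $(V\oplus\RR^{2r})|_F$ and those $L_i|_F$ for which $X_i$ is disjoint from $F$. These line bundles are trivialized by the $z_i$. Hence $c_{\rm top}[F]=\langle c_d(Q),[F]\rangle$, and Theorem \ref{destab} applies. For $d=0$ the condition says that the sign of $F$ is $+1$.
\end{proof}

\begin{corollary}\label{sharp}
Let $M^{2n}$ be a locally standard torus manifold with a positive omniorientation.
\begin{enumerate}
\item If $n\le4$, it has an invariant almost complex structure.
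\item If $n\le7$, it has one if and only if $Q$ is spin$^c$.
\item For every $n\ge5$ there is such an $M$ that has none.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\partial Q\ne\emptyset$, the space $Q$ has homotopy dimension at most $n-1$. The only nonzero group $\pi_j(SO/U)$ with $j\le5$ is $\pi_2=\ZZ$, and the corresponding obstruction is $W_3(Q)$. This proves (2). Oriented manifolds of dimension at most four are spin$^c$, which gives (1).

For (3), let $Y$ be the Wu manifold $SU(3)/SO(3)$ if $n=5$, and its product with $S^{n-5}$ if $n>5$. Then $W_3(Y)\ne0$, and this remains true after removing a disc. The fiber sum of $\CP^n$ and $\TT^n\times Y$ inherits a positive omniorientation from $\CP^n$. Its orbit space $\Delta^n\#Y$ is not spin$^c$.
\end{proof}

\subsection{Homotopy classification}
The use of the stable range of $\cZ_d$ below follows Kustarev \cite{Kus}.

\begin{theorem}\label{class}
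Let $M$ be a positively omnioriented locally standard torus manifold with $Q$ stably complex. Let $\Gamma$ be the union of the faces of dimension at most one.
\begin{enumerate}
\item The homotopy classes of invariant almost complex structures inducing the omniorientation are in bijection with
$$[(Q,\Gamma),(SO/U,\ast)]=KO^{-2}(Q,\Gamma).$$
\item The equivalence classes of invariant stable complex structures inducing the omniorientation are in bijection with $[Q,SO/U]$. Each of them contains an invariant almost complex structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Over the interior of a face of dimension $d$, the fiber of invariant complex structures is $\cZ_d$. By \eqref{dim}, the cells there have $j\le d$.

Let $A=\pi^{-1}(\Gamma)$. The bundle $TM|_A$ has exactly one invariant orthogonal complex structure $J_A$ inducing the omniorientation. Indeed, the preimage of a one dimensional face is a surface whose tangent bundle and normal summands are oriented planes. The structures they determine agree at the fixed points by positivity.

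Outside $A$ we have $d\ge2$, so $j+1\le2d-1$. By $(\ast)$, the classes in (1) correspond to the classes, relative to $A$, of invariant structures on $TM\oplus\RR^{2m+2r}$ that extend the stabilization of $J_A$.

Fix a positively oriented complex structure $J_0$ on $V\oplus\RR^{2r}$, with $r$ large. The cells of $A$ have $j\le1$, and the fibers are simply connected. So the stabilization of $J_A$ is homotopic over $A$ to $\pi^*J_0\oplus J_L$. Homotopic boundary conditions give bijective sets of relative homotopy classes. By Lemma \ref{stable}, we are now counting complex structures on $V\oplus\RR^{2r}$ that equal $J_0$ over $\Gamma$.

Add a complex bundle that makes $(V\oplus\RR^{2r},J_0)$ trivial. By $(\ast)$ this does not change the set of classes. The structures become maps $Q\to\cZ_N$ with $N$ large, and $J_0$ becomes constant. This proves (1), since $O/U\simeq\Omega^2BO$, $Q$ is connected and $\Gamma\neq\emptyset$.

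The same argument without $\Gamma$ gives the bijection in (2). The last assertion follows from Theorem \ref{destab}.
\end{proof}

\begin{corollary}\label{holes}
Let $P$ have $s$ holes, $f_0$ vertices and $f_1$ edges, and fix a positive omniorientation of $M(P,\lambda)$. The homotopy classes of invariant almost complex structures inducing it correspond to the elements of
$$\ZZ\quad(n=2),\qquad\qquad \ZZ^{f_1-f_0+s+1}\oplus\pi_n(O)^s\quad(n\ge3).$$
Their stable equivalence classes correspond to the elements of $\pi_n(O)^s$. One of these classes is that of the stable structure of \cite[Lemma 5.1]{PS}. It is the only one exactly when $s=0$ or $n\equiv2,4,5,6\pmod 8$.
\end{corollary}

\begin{proof}
The space $P$ is homotopy equivalent to a wedge of $s$ spheres $S^{n-1}$, and $\pi_{n-1}(SO/U)=\pi_n(O)$. This gives the stable classes.

If $n=2$, the set in Theorem \ref{class}(1) is $H^2(P,\partial P)=\ZZ$. If $n\ge3$, the inclusion $\Gamma\to P$ is null-homotopic, so $P/\Gamma\simeq P\vee\Sigma\Gamma$. The graph $\Gamma$ has $s+1$ components. Hence $\Sigma\Gamma$ is a wedge of $s$ circles and $f_1-f_0+s+1$ two-spheres, which gives the formula.

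The stable structure of \cite{PS} is invariant, because it descends from the linear torus action on $T\CC^m$ and its stabilizing summand is a trivial bundle pulled back from $P$. So Theorem \ref{class}(2) applies to it.
\end{proof}

For $s=0$, the uniqueness of the stable class is Theorem 2 of \cite{Kus}. We believe that the count $\ZZ^{f_1-f_0+1}$ is also due to Kustarev.

\section{Integrability questions}\label{integ}

In this section structures are not required to be invariant. The first theorem follows quickly from known results. It extends \cite[Lemma 5.4]{PS}, which excludes K\"ahler structures when $n=2$ and $s$ is odd.

\begin{theorem}\label{none}
If $P$ has $s\ge1$ holes, then $M=M(P,\lambda)$ is not K\"ahler. If $n=2$, it is neither symplectic nor complex.
\end{theorem}

\begin{proof}
For $n\ge3$, Lemma \ref{neck} gives a nonzero $x\in H^2(M;\RR)$ with $x\,\omega^{n-2}y=0$ for all $\omega,y\in H^2(M;\RR)$. This contradicts the hard Lefschetz theorem.

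Let $n=2$. Then $b_2(M)=\sum b_2(M_k)+4s$ by \cite[Corollary 3.2]{PS}. By Novikov additivity, the signature has absolute value at most $\sum b_2(M_k)$. So $b^+\ge2$ for either orientation. A circle action with a fixed point then forces the Seiberg--Witten invariants to vanish \cite{Bal}, whereas a symplectic form would give a nonzero invariant \cite{Tau}.

A complex surface with even $b_1$ is K\"ahler, hence symplectic. One with odd $b_1$ has $b^+=2p_g$. If $p_g>0$, its minimal model is a Kodaira surface or a non-K\"ahler properly elliptic surface \cite{BHPV}. These are aspherical \cite{Wa2}, so their fundamental groups are not free. But $\pi_1(M)$ is free.
\end{proof}

\begin{theorem}\label{complex}
Let $M_0$ be the toric manifold obtained from $\CP^3$ by blowing up a fixed point and then an invariant line in the exceptional divisor. Let $s\ge1$ and $M_1=\dots=M_s=\CP^3$. Their fiber sum $M(P,\lambda)$ has $s$ holes, has a positive omniorientation, and admits a complex structure.
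\end{theorem}

By \cite{IK}, the torus action is not holomorphic for this complex structure. The main step in the proof is to construct a complex threefold that is null of type $(4s,6s)$.

We divide a $\CC^*$-bundle over a rational elliptic surface by a lifted translation, and then apply a logarithmic transform. This idea comes from the construction of a complex structure on $S^6$ in \cite{Alp}, as explained by Engel \cite{Eng}. We choose different data, so that the threefold has a free circle action and contains null-homologous nodal curves.

\subsection{An elliptic surface}
Identify the smooth locus of a nodal plane cubic with $\CC^*$, taking a flex as the identity. Blow up successively the following points, each on the proper transform of the cubic:
$$p_1=\dots=p_5=2,\quad p_6=3,\quad p_7=25/3,\quad p_8=5,\quad p_9=1/4000 .$$
Call the resulting surface $S$, and let $h,e_1,\dots,e_9$ be the usual basis of ${\rm Pic}(S)=H_2(S)$. The proper transform $C$ of the cubic has class $f=3h-\sum e_i=-K_S$. Put
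$$\Lambda=\langle f,\ e_1-e_2,\dots,e_4-e_5\rangle,\qquad \ell=e_6+e_7-2e_8 .$$
A class $dh-\sum m_ie_i\in f^\perp$ restricts to the element $\prod p_i^{-m_i}$ of ${\rm Pic}^0(C)=\CC^*$. Comparing the exponents of $2$, $3$ and $5$ shows that the kernel of this restriction is $\Lambda\oplus\ZZ\ell$.

In particular $\cO_C(C)$ is trivial. Since $H^1(\cO_S)=0$, the system $|C|$ defines a relatively minimal elliptic fibration $\varphi\colon S\to\CP^1$. A component of a reducible fiber has square $-2$ and is disjoint from $C$. As $\ell\perp\Lambda$ and $\ell^2=-6$, its class lies in $\Lambda$.

The lattice $\Lambda$ has rank five, and the curves $e_i-e_{i+1}$ with $i\le4$ form a chain. So there is exactly one reducible fiber, and it has type $I_5$. Its components $\Theta_0,\dots,\Theta_4$ form a basis of $\Lambda$. Since $\chi(S)=12$, there is also an irreducible singular fiber $C'\ne C$.

The curves $O=e_9$ and $R=e_5$ are sections. We number the components cyclically so that $O$ meets $\Theta_0$ and $R$ meets $\Theta_1=e_4-e_5$. Let $t\in{\rm Aut}(S)$ be the fiberwise translation taking $O$ to $R$. Then $t\Theta_i=\Theta_{i+1}$. Let $\cL$ be the line bundle of class $\ell$. It is trivial on $C$.

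\begin{lemma}\label{lattice}
\begin{enumerate}
\item $t^*\cL\cong\cL$ and $(t_*-1)f^\perp=\Lambda$.
\item $f^\perp/(t_*-1)H_2(S)\cong\ZZ^3$.
\item The coinvariants of the monodromy on $H_1$ of a smooth fiber vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
For $D\in f^\perp$, the class $t_*D-D$ is trivial on the generic fiber, so it lies in $\Lambda$. If $D\perp\Lambda$, it lies in $\Lambda\cap\Lambda^\perp=\ZZ f$. Intersecting with $R=tO$ then gives
$$t_*D-D=(D\cdot O-D\cdot R)f .$$
This is $0$ for $D=\ell$, and $f$ for $D=e_6-e_9$. For $D=R-O$, the class $t_*D-D=tR-2R+O$ has the same intersections with the $\Theta_i$ as $\Theta_1$. So it equals $\Theta_1$ modulo $f$. As $(t_*-1)f^\perp$ is $t$-invariant, it contains every $\Theta_i$. This proves (1).

The classes $\alpha=h-e_1-e_2-e_3$ and $\beta_i=e_i-e_9$, $1\le i\le8$, form a basis of $f^\perp$, and
$$f=3\alpha+2(\beta_1+\beta_2+\beta_3)-\beta_4-\dots-\beta_8 .$$
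So $f^\perp/\Lambda$ is free with basis $\alpha,\beta_5,\beta_6,\beta_7$. Since $H_2(S)=f^\perp\oplus\ZZ O$, we have $(t_*-1)H_2(S)=\Lambda+\ZZ\beta_5$. This proves (2).

Suppose the coinvariants were nonzero. By duality a smooth fiber would have a nonzero invariant point of prime order, which extends to a torsion section $R'$. Then $R'-O$ would be a nonzero torsion element of $f^\perp/\Lambda$, which is impossible.
\end{proof}

\subsection{A threefold with a free circle action}
Lift $t$ to a linear automorphism $\tilde t$ of $\cL$. Scale it so that it shrinks some Hermitian norm by a factor of at least two. Let $\cL^\times$ be the complement of the zero section. Then $X_0=\cL^\times/\langle\tilde t\rangle$ is a compact complex threefold over $\CP^1$. The group $\CC^*$ acts on it, and $S^1$ acts freely.

Choose a coordinate disc $\Delta=\{|u|<2\}\subset\CP^1$ containing no critical value of $\varphi$. Over $\Delta$, the bundle $\cL$ has degree zero on the fibers $S_u$, so it is given by multipliers that depend only on $u$. Thus $\cL^\times|_\Delta$ is the quotient of $\Delta\times\CC^2$ by a holomorphic family of lattices of rank three. The group $\CC^*$ acts by translations in the second coordinate of $\CC^2$.

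Any two linear lifts of $t$ over $\Delta$ differ by a function of $u$. So $\tilde t$ is the translation by a holomorphic vector $\tau(u)\in\CC^2$, and $X_0|_\Delta$ is a family of complex tori having $\tau(u)$ as a period. Define $X$ by gluing $X_0|_\Delta$ to $X_0|_{\CP^1-\{0\}}$ by the map
$$(u,v)\longmapsto\Big(u,\ v+\frac{\log u}{2\pi\sqrt{-1}}\,\tau(u)\Big).$$
This map is single valued and commutes with $\CC^*$. So $X$ is a compact complex threefold with a $\CC^*$-action, and $S^1$ acts freely.

\begin{lemma}\label{base}
The threefold $X$ is null of type $(2,6)$. It contains infinitely many disjoint null-homologous rational curves with one node, and a compact $\CC^*$-orbit disjoint from them.
\end{lemma}

\begin{proof}
Put $Y_0=X_0/S^1$ and $Y=X/S^1$. Let $S^\circ\subset S$ and $Y^\circ\subset Y_0$ be the parts lying over the complement of $\{|u|<1\}$. The manifold $S^\circ$ is simply connected, since $S$ is and the section $O$ provides a disc bounding a meridian. The image of $H_2(S^\circ)$ in $H_2(S)$ is $f^\perp$.

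The manifolds $Y_0$ and $Y^\circ$ have infinite cyclic covers $S\times\RR$ and $S^\circ\times\RR$, with deck transformation homotopic to $t$. Hence $\pi_1(Y^\circ)=\ZZ$, and the Wang sequences give
\begin{equation}\label{wang}
H_2(Y_0)=H_2(S)/(t_*-1)H_2(S),\qquad H_2(Y^\circ)=H_2(S^\circ)/(t_*-1)H_2(S^\circ).
\end{equation}

The boundary of $Y^\circ$ is $\TT^3\times S^1$, where $\TT^3$ is a fiber over $\CP^1$ and $H_1(\TT^3)=H_1(S_u)\oplus\ZZ\tau$. Let $\mu$ be the loop $\{v=0\}$ over $|u|=1$. We obtain $Y_0$ and $Y$ by attaching $\TT^3\times D^2$ with meridian $\mu$ and $\mu\pm\tau$ respectively. In $\pi_1(Y^\circ)$ the loop $\mu$ is trivial and $\tau$ is a generator. So $Y$ is simply connected.

\smallskip
\emph{Step 1. The class $[S_u]$ vanishes in $H_2(Y^\circ)$.}
Let $Z$ be the union of the singular fibers. The manifold $S^\circ$ deformation retracts to the preimage $S'$ of a tree whose endpoints are the critical values. The space $S'-Z$ is a torus bundle over a contractible base. On it, $t$ is a fiberwise translation, and so is properly homotopic to the identity. Therefore $t$ acts trivially on the Borel--Moore group $H_2^{BM}(S'-Z)=H_2(S',Z)$.

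It follows that $(t_*-1)H_2(S^\circ)$ lies in the image $\Lambda^\circ$ of $H_2(Z)$. All fibers are homologous in $S^\circ$, so $\Lambda^\circ$ is generated by the $\Theta_i$ and maps isomorphically onto $\Lambda$. By Lemma \ref{lattice}(1), $(t_*-1)H_2(S^\circ)=\Lambda^\circ$. This group contains $[S_u]$.

\smallskip
\emph{Step 2. $H_2(Y)\cong\ZZ^3$.}
The map $H_2(\TT^3)\to H_2(Y^\circ)$ is invariant under monodromy. By Step 1 it factors through $H_2(\TT^3)/\ZZ[S_u]$, which is isomorphic to $H_1(S_u)$ as a monodromy module. By Lemma \ref{lattice}(3), the map is zero.

The pair $(Y,Y^\circ)$ gives an exact sequence
$$H_1(\TT^3)\longrightarrow H_2(Y^\circ)\longrightarrow H_2(Y)\longrightarrow\ZZ\xrightarrow{\ \cong\ }H_1(Y^\circ).$$
The first map sends $\gamma$ to the Pontryagin product $\gamma\cdot(\mu\pm\tau)$ in $\partial Y^\circ$. We have just seen that $\gamma\cdot\tau$ vanishes in $H_2(Y^\circ)$. So the image of the first map consists of the classes $\gamma\cdot\mu$, which form the kernel of $H_2(Y^\circ)\to H_2(Y_0)$. By \eqref{wang} and Lemma \ref{lattice}(2),
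$$H_2(Y)\cong{\rm im}\big(H_2(Y^\circ)\to H_2(Y_0)\big)=f^\perp/(t_*-1)H_2(S)\cong\ZZ^3 .$$

\smallskip
\emph{Step 3. The invariants of $X$.}
The Euler class of $X\to Y$ pulls back to $c_1(\cL)$ on $S^\circ\times\RR$, and $\ell\cdot(e_6-e_9)=-1$. So the Euler class maps $\pi_2(Y)=H_2(Y)$ onto $\ZZ$. By the homotopy sequence, $X$ is simply connected and $H_2(X)$ is the kernel of this map, which is $\ZZ^2$. By duality all the homology of $X$ is torsion free. Since $\chi(X)=0$, we get $b_3=6$.

By the Gysin sequence, $H^2(X)$ is pulled back from the $5$-manifold $Y$. So triple products vanish. The class $p_1(X)$ is pulled back from $H^4(Y)\cong H_1(Y)=0$.

\smallskip
\emph{Step 4. The curves.}
We have $\cL^\times|_C=C\times\CC^*$. On it $\tilde t$ acts as $(t,\kappa)$, for a constant $\kappa$ with $|\kappa|<1$. The curves $C\times\{z\}$, for $z\in\CC^*/\kappa^\ZZ$, embed disjointly in $X$. Their classes vanish in $H_2(Y)$ by Step 1, and $H_2(X)\to H_2(Y)$ is injective.

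Finally, $t$ fixes the singular point of $C'$. The fiber of $\cL^\times$ over this point gives a compact orbit.
\end{proof}

\subsection{Blowing up}
For nodal curves, the next lemma uses Hironaka's blow-up of one branch after the other, see \cite[Appendix B.3]{Har}.

\begin{lemma}\label{blow}
Let $X$ be a compact complex threefold that is null of type $(a,b)$. Let $C\subset X$ be a null-homologous curve which is either smooth elliptic, or rational with one node. There is a modification $q\colon X'\to X$, biholomorphic over $X-C$, such that $X'$ is null of type $(a+1,b+2)$ or $(a+1,b)$ respectively. Null-homologous curves disjoint from $C$ remain null-homologous in $X'$.
\end{lemma}

\begin{proof}
Away from the node, blow up $C$. In a ball around the node, blow up one branch and then the proper transform of the other. These constructions glue to a compact complex manifold $X'$. Let $E=q^{-1}(C)$. Since $X'-E=X-C$ is simply connected, so is $X'$.

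Let $\nu\colon\widetilde C\to C$ be the normalization. The only nonzero higher direct image of $\ZZ$ is $R^2q_*\ZZ=\nu_*\ZZ$, and its stalks have as bases the classes of the local components of $E$. The map $q^*$ is injective, because $q$ has degree one. So the Leray spectral sequence gives
$$0\to H^i(X)\to H^i(X')\to H^{i-2}(\widetilde C)\to0 .$$
Hence the homology is torsion free, the Betti numbers are as stated, and $H^2(X')=q^*H^2(X)\oplus\ZZ E$. This also proves the last assertion.

For $x\in H^2(X)$ we have $x|_C=0$, and so $q^*x|_E=0$. Thus every triple product vanishes, except possibly $E^3$. The class $p_1(X')$ vanishes on $X'-E$, so it is dual to a class from $H_2(E)$. Hence $p_1(X')\,q^*x=0$.

Since $K_{X'}=q^*K_X+E$, adjunction shows that the dualizing sheaf of $E$ has Chern class $2E|_E$. If $C$ is elliptic, then $E$ is ruled over $C$. So $4E^3=K_E^2=0$ and $\chi(\cO_E)=0$.

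If $C$ is nodal, then $E$ has normal crossings. Its normalization $\widetilde E$ is a rational ruled surface blown up at one point. We recover $E$ by identifying the exceptional curve $l$ with a disjoint fiber $l'$. Therefore
$$4E^3=(K_{\widetilde E}+l+l')^2=7-2-4-1=0,\qquad \chi(\cO_E)=1-2+1=0 .$$

In both cases all triple products vanish. Riemann--Roch then gives
$$0=\chi(\cO_E)=\chi(\cO_{X'})-\chi(\cO_{X'}(-E))=c_2(X')E/12 .$$
So $p_1E=(c_1^2-2c_2)E=0$, and $p_1(X')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Start with the threefold of Lemma \ref{base}. A compact $\CC^*$-orbit is an elliptic curve. It is null-homologous, because the circle action sweeps it out from a null-homotopic loop.

The action lifts to the blow-up along such an orbit. The stabilizer of the orbit is infinite cyclic, so it has a fixed point on a fiber $\CP^1$ of the exceptional divisor. Thus the exceptional divisor contains another compact orbit, and we may repeat.

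Blow up $3s-3$ compact orbits in this way. Then apply Lemma \ref{blow} to $s+1$ of the nodal curves. We obtain a complex threefold $X'$ that is null of type
$$\big(2+(3s-3)+(s+1),\ 6+2(3s-3)\big)=(4s,6s).$$

Blowing up a point of a threefold adds a connected summand $\CP^3$. Orientations do not matter here, since complex conjugation reverses the orientations of $\CP^3$ and of $M_0$. Blowing up a point and then a line in the exceptional divisor adds a summand $N_0$ that does not depend on the threefold. In particular $M_0=\CP^3\#N_0$.

Perform the first operation at $s+1$ points of $X'$, and the second at one further point. The result is a complex manifold diffeomorphic to $N\#X'$, where $N=M_0\#M_1\#\cdots\#M_s$. Here $w_2(N)\neq0$, because $c_1(M_0)$ has degree one on a fiber of the second exceptional divisor.

We give each $\CP^3$ its standard fan, and form $M_0$ so that the cone on the standard basis is not subdivided. By Lemmas \ref{sum} and \ref{jupp}, $M(P,\lambda)$ is then diffeomorphic to $N\#X'$.

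Finally, each $M_k$ has a positive omniorientation for its complex orientation. As $n=3$ is odd, reversing all the normal orientations gives a positive one for the opposite orientation. So the fiber sum has a positive omniorientation.
\end{proof}

\end{document}
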